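# The fluctuation phase diagram of the spatial Λ-Fleming–Viot process with power-law dispersal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien and Wiederhold proved a central limit theorem for the spatial Λ-Fleming–Viot process with power-law event radii, assuming that impacts vanish and that all rescaled jumps are small. We remove both assumptions. For every parameter value and every scaling of the impact, including fixed impact, we determine exactly when the law of large numbers holds, and we then identify the fluctuation limit. The limit is driven by Gaussian, Poisson or stable noise. In the critical dimension the normalisation is nonlinear in the impact, which corrects the earlier statements. The main new tool is a variance bound for the quadratic variation that is uniform over all event laws.

## 1. The model and previous results

### 1.1 The model

Let $V_r$ be the volume of $B(0,r)\subset\mathbb R^d$ and let $j_r=V_r^{-1}1_{B(0,r)}$. Let $\nu$ be a measure on marks $\omega=(u,r_1,r_2)\in(0,1]\times(0,\infty)^2$ with $0<\int uV_{r_2}\,d\nu<\infty$.

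The spatial Λ-Fleming–Viot process (SLFV) assigns a probability measure $\rho_t(y)$ on $[0,1]$ to each $y\in\mathbb R^d$. Events $(t,x,\omega)$ occur at rate $dt\,dx\,\nu(d\omega)$. At an event a type $k$ is drawn from $(j_{r_1}*\rho_{t-})(x)$, and $\rho(y)$ becomes $(1-u)\rho(y)+u\delta_k$ for $y\in B(x,r_2)$. Mutation adds the drift $\mu(\lambda-\rho)$, where $\mu>0$ and $\lambda(y,dk)=dk$. As in [FW], we take $\rho_0=\lambda$.

An ancestral lineage is a random walk with the radial exponent
$$\psi(\xi)=\int uV_{r_2}\big(1-\hat j_{r_1}(\xi)\hat j_{r_2}(\xi)\big)\,d\nu .$$
Put $\bar\nu=u^2V_{r_2}^2\,\nu$, and let $\gamma\le\infty$ be its total mass.

**Power-law models.** These are the two families of [FW]. The parameters are $u_0\in(0,1]$, $a,a_1>0$ and $b,c,c_1\ge0$, and all radii are at least $1$.

- *One tail:* $r_2$ has intensity $r_2^{-1-d-a+c}$, $r_1=r_2^b$ and $u=u_0r_2^{-c}$. Put $\alpha_0=a/(1\vee b)$.
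- *Two tails:* $(r_1,r_2)$ has intensity $r_1^{-1-a_1+c_1}r_2^{-1-d-a+c}$ and $u=u_0r_1^{-c_1}r_2^{-c}$. Put $\alpha_0=a\wedge a_1$.

Let $\alpha=\alpha_0\wedge2$ and $\beta=a+c\ge\alpha$. In both families $u=wr_2^{-c}$, where $(w,r_2)$ has intensity $\pi(dw)\,r_2^{-1-d-a+c}dr_2$. For $p\ge1$, the moment $\pi_p=\int w^p\,d\pi$ equals $u_0^p$ in the first family and $u_0^p/(a_1+(p-1)c_1)$ in the second. The $r_2$-marginal of $\bar\nu$ is
$$\gamma_*\,r^{d-\beta-1}\,dr,\qquad \gamma_*=\pi_2V_1^2 .$$
The jumps of a lineage have a tail asymptotic to a multiple of $r^{-\alpha_0}$. Hence, for some $\kappa>0$, as $\xi\to0$,
$$\psi(\xi)\sim\kappa|\xi|^\alpha\quad(\alpha_0\ne2),\qquad \psi(\xi)\sim\kappa|\xi|^2\log(1/|\xi|)\quad(\alpha_0=2).$$

**Finite-variance models.** By this we mean any $\nu$ with radii at least $1$, with $\gamma<\infty$, and with $\psi$ regularly varying at $0$ of index $\alpha\in(0,2]$. If $d=\alpha$ we also require $\int(r_1\vee r_2)^\iota\,d\bar\nu<\infty$ for some $\iota\in(0,1]$. This class contains the fixed-radius model and all power-law models with $\beta>d$.

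**Scaling.** Take any sequence $\delta=\delta_n\to0$ and any sequence of positive integers $N=N_n$. Put $L=\log(1/\delta)$. For power-law models let $T=\delta^{-\alpha}$ if $\alpha_0\neq2$, and $T=\delta^{-2}/L$ if $\alpha_0=2$. For the other models take any $T$ with $T\psi(\delta)\to\kappa\in(0,\infty)$.

Let $\nu_n$ be $TN\delta^{-d}$ times the image of $\nu$ under $\omega\mapsto(u/N,\delta r_1,\delta r_2)$. Let $\rho^n$ be the SLFV with event law $\nu_n$ and mutation rate $\mu$. For $\alpha_0\ne2$ this is the scaling of [FW]. The lineage exponent is $\psi_n(\xi)=T\psi(\delta\xi)\to\kappa|\xi|^\alpha$.

### 1.2 Previous results

Forien and Penington [FP] and Forien [F] proved central limit theorems for the SLFV with vanishing impact. For the present model, the strongest result I know is that of Forien and Wiederhold [FW, Theorem 3.4]. Let $\eta=\delta^{\alpha-\beta\wedge d}$, divided by $L$ if $\beta=d$. Their theorem gives a Gaussian limit for $\sqrt{N\eta}\,(\rho^n-\lambda)$ in power-law models under the conditions
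$$N\to\infty,\qquad N\eta\to\infty,\qquad \eta\,\delta^{2(c\wedge d)}/N\to0. \tag{1.1}$$
Its diffusion coefficient is infinite when $\alpha_0=2$, so that endpoint is not covered.

At fixed impact, first-order scaling limits without mutation are in [BEV]. See [EVY] for first-order limits at small impact.

Several phenomena below have precedents in other settings.

- Non-coalescence probabilities determine the noise of the transient voter model [PS, Z].
- A logarithmic denominator appears in Malécot's two-point formula in the plane [BDE].
- A Gaussian–Poisson–stable trichotomy is known for non-interacting random balls [KLNS, BD].
- Stable branching arises for a rare type in the SLFV [CE].

The martingale framework we use is that of [FP, F, FW].

## 2. Results

We need the following quantities.

- The truncated Green function is $g=(2\pi)^{-d}\int_{\delta<|\xi|<1}d\xi/(2\psi(\xi))$.
- Let $F^{(N)}(z)$ be the probability that two lineages at separation $z$ ever coalesce, in the unscaled model with impacts $u/N$ and no mutation. Put
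$$\gamma_N=\int\Big(1-\big\langle F^{(N)},\,2j_{r_1}*j_{r_2}-j_{r_2}*j_{r_2}\big\rangle\Big)\,d\bar\nu .$$
In case 1 below we show that $\gamma_N>0$ and $\gamma_N=\gamma+O(1/N)$.
- Let $x=\big(d\gamma_*L^{3-d}/(2\pi\kappa N)\big)^{1/2}$. Put $\Theta=\tanh(x)/x$ if $d=1$, and $\Theta=2I_1(x)/(xI_0(x))$ if $d=2$, where $I_0,I_1$ are modified Bessel functions.
- Put $L'=L\wedge\frac1{2a}\log(TN\delta^{-d})$.
- For $\beta<d$ put $\Lambda=TN\delta^{a-c}$ and $p=1+a/(d-c)\in(1,2)$. Up to a constant, $\Lambda$ is the rate of events of macroscopic radius.

| Case | Conditions | $\theta$ | $A$ | Noise |
|---|---|---|---|---|
| 1 | finite variance, $g$ bounded | $T\delta^d\gamma_N/N$ | $\theta^{-1/2}$ | white |
| 2 | finite variance, $g\to\infty$ | $T\delta^d/(N/\gamma+g)$ | $\theta^{-1/2}$ | white |
| 3 | $\beta=d=\alpha$ | $\gamma_*T\delta^dL\,\Theta/N$ | $\theta^{-1/2}$ | white |
| 4 | $\beta=d>\alpha$ | $\gamma_*T\delta^dL/N$ | $(\theta L'/L)^{-1/2}$ | white |
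| 5 | $\beta<d$, $\Lambda\to\infty$ | $T\delta^\beta/N$ | $\theta^{-1/2}$ | coloured |
| 6 | $\beta<d$, $\Lambda\to\Lambda_0\in(0,\infty)$ | $T\delta^\beta/N$ | $N\delta^{-c}$ | Poisson |
| 7 | $\beta<d$, $\Lambda\to0$ | $T\delta^\beta/N$ | $N\delta^{-c}\Lambda^{-1/p}$ | $p$-stable |

Every power-law model and every scaling falls into one of these cases, after passing to a subsequence if $\Lambda$ oscillates.

Define $\Gamma(f)=\int f^2$ in cases 1–4. In cases 5–7 define
$$\Gamma(f)=\pi_2\int_0^\infty\frac{dr}{r^{1+d+\beta}}\int dx\Big(\int_{B(x,r)}f\Big)^2,$$
which is a multiple of $\iint f(x)f(y)|x-y|^{-\beta}dx\,dy$.

Call $\phi(x,k)$ *centred* if $\int\phi(x,k)\,dk=0$ for all $x$. All our fluctuation fields and martingales vanish on functions of $x$ alone, so it suffices to consider centred $\phi$.

Put $H(y)=e^{iy}-1-iy$. The limiting noise $\mathcal M$ is linear in $\phi$, has stationary independent increments, and satisfies $\mathbb Ee^{i\mathcal M_t(\phi)}=e^{t\Psi(\phi)}$. For centred $\phi$,
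$$\Psi(\phi)=\begin{cases}-\frac12\displaystyle\int_0^1\Gamma(\phi(\cdot,k))\,dk&\text{in cases 1–5},\\[2mm]
\Lambda_0\displaystyle\int H\Big(wr^{-c}\!\int_{B(x,r)}\!\phi(y,k)\,dy\Big)\,\pi(dw)\,\frac{dr}{r^{1+d+a-c}}\,dx\,dk&\text{in case 6},\\[2mm]
\dfrac{\pi_pV_1^p}{d-c}\displaystyle\int H\big(v\phi(x,k)\big)\,\frac{dv}{v^{1+p}}\,dx\,dk&\text{in case 7},\end{cases}$$
where $r$ and $v$ range over $(0,\infty)$. Let $\mathcal S$ be the Schwartz space on $\mathbb R^d\times[0,1]$.

**Theorem 1.** Consider a power-law or finite-variance model, with arbitrary $N_n\ge1$ and $\delta_n\to0$.

**(a)** The law of large numbers
$$\sup_{s\le t}|\langle\rho^n_s-\lambda,\phi\rangle|\to0\ \text{ in probability, for all }t>0\text{ and }\phi\in\mathcal S,$$
holds if and only if $\theta\to0$. This condition is automatic, with two exceptions:

- (i) if $d=1<\alpha$, it means $T\delta/N\to0$;
- (ii) if $\beta=\alpha\le d$ and $\alpha<2$, it means $N\to\infty$.

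**(b)** If $\theta\to0$, then $Z^n=A(\rho^n-\lambda)$ converges in law in $D(\mathbb R_+,\mathcal S')$ to the mild solution of
$$dZ_t=\big(-\kappa(-\Delta)^{\alpha/2}-\mu\big)Z_t\,dt+d\mathcal M_t,\qquad Z_0=0 .$$

**(c)** If $\theta\to0$, the equilibrium probability of identity $F^n$ satisfies the Wright–Malécot formula
$$\frac1\theta\iint f(x)f(y)F^n(x-y)\,dx\,dy\longrightarrow\int_0^\infty e^{-2\mu t}\,\Gamma\big(e^{-t\kappa(-\Delta)^{\alpha/2}}f\big)\,dt,\qquad f\in C_c(\mathbb R^d).$$

**What is new.**

1. The impact need not vanish, and the endpoint $\alpha_0=2$ is included. For example, the planar fixed-radius model at fixed impact has Gaussian fluctuations with $\theta\sim4\pi\kappa/L$.

2. The role of the last condition in (1.1) is settled. It is unnecessary for $\beta>d$. For $\beta=d>\alpha$, dropping it only changes $L$ to $L'$. For $\beta<d$ it says $\Lambda\to\infty$, and beyond it the limits are not Gaussian. For instance, $d=2$, $a=3/2$, $b=2$, $c=0$ and $N\ll\delta^{-3/4}$ give a $7/4$-stable limit.

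3. Case 3 has a new order of magnitude. If $\alpha=\beta=d=1$ and $1\ll N\ll L^2$, the fluctuations have size $N^{-1/4}$.

4. When $d=\alpha$, [F, Theorem 2.1] and [FW, Theorem 3.4] need an extra hypothesis: $L=o(N)$, or $L^2=o(N)$ if $\alpha=\beta=d=1$. For example, if $L/N\to\infty$, then (b) shows that the fields normalised as in those papers tend to zero. The reason is that weak convergence $\rho^n\to\lambda$ does not control products of microscopic averages.

Cases 1–3 rest on the next inequality. Let $M(\phi)$ be the martingale part of $\langle\rho,\phi\rangle$. Put $Q=[0,1)^d$ and $\phi_0(x,k)=1_Q(x)\operatorname{sign}(k-\frac12)$.

**Theorem 2.** For $\phi\in C_c(\mathbb R^d\times[0,1])$ and $t>0$ there is $C=C(d,\mu,t,\phi)$ such that, for every event law $\nu$,
$$\operatorname{Var}\,\langle M(\phi)\rangle_t\le C\,\big(\mathbb E\langle M(\phi_0)\rangle_1\big)^3 .$$

Thus a small quadratic variation is automatically concentrated on its own scale, however strong the local correlations are.

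Throughout, constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $n$.

## 3. Preliminaries

In Sections 3 and 4, $\nu$ is arbitrary. We use two standard properties of the SLFV; see the event-based construction of [VW], and [FW, Appendix A] for two radii.

**Dynamics.** The process is Markov and is the sum of its mutation drift and its jumps. The events, marked with their parental types, have compensator $dt\,\mathsf n_{\rho_{t-}}$, where
$$\mathsf n_\rho=dx\,\nu(d\omega)\,(j_{r_1}*\rho)(x,dk).$$

**Duality.** Types sampled from $\rho_t$ at finitely many points can be generated by running lineages backwards for time $t$. At an event, each lineage in $B(x,r_2)$ is marked with probability $u$. The marked lineages merge and move to a uniform point of $B(x,r_1)$. Each lineage is killed at rate $\mu$ and then receives an independent uniform type. A surviving lineage at $X$ receives an independent type from $\rho_0(X)$.

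Let $\mathcal L$ and $P_t$ be the generator and semigroup of the walk with exponent $\psi$. Then
$$\langle\rho_t-\lambda,\phi\rangle=\int_0^t\langle\rho_s-\lambda,(\mathcal L-\mu)\phi\rangle\,ds+M_t(\phi),\tag{3.1}$$
where $M(\phi)$ is the compensated sum of the jumps
$$\Delta_\rho\phi=u\int_{B(x,r_2)}\phi(y,k)\,dy-u\langle\rho,1_{B(x,r_2)}\phi\rangle. \tag{3.2}$$

For $z=(z_0,z_1,z_2)$ put $\mathsf j_\omega(dz)=j_{r_1}(z_0)j_{r_2}(z_1)j_{r_2}(z_2)\,dz$ and $\mathsf j=\int\mathsf j_\omega\,\bar\nu(d\omega)$. Squaring (3.2) gives $\langle M(\phi)\rangle_t=\int_0^t\mathcal Q(\rho_s)\,ds$, with
$$\mathcal Q(\rho)=\int\mathsf j(dz)\,dx\int\prod_{i=1}^2\big(\phi(x+z_i,k_0)-\phi(x+z_i,k_i)\big)\prod_{i=0}^2\rho(x+z_i,dk_i).\tag{3.3}$$

Let $F_t(y)$ be the probability that two lineages at separation $y$ merge by time $t$, before either is killed. Let $q_t(z)$ be the probability that the lineage from $z_0$ has merged with neither of those from $z_1,z_2$ by time $t$. Define
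$$D_t(z)=1-F_t(z_0-z_1)-F_t(z_0-z_2)+F_t(z_1-z_2),$$
$$\mathcal F_t(f)=\iint f(x)f(y)F_t(x-y)\,dx\,dy,\qquad \mathcal E_t(f)=\int\mathsf j(dz)\,D_t(z)\int f(x+z_1)f(x+z_2)\,dx .$$
We omit the subscript when $t=\infty$, and put $\mathfrak e=\mathcal E(1_Q)$.

Write $\phi^*(x)=\sup_k|\phi(x,k)|$ and $\|\phi\|_W=\sum_{l\in\mathbb Z^d}\sup_{l+Q}\phi^*$. Translations have norm at most $2^d$ for this norm. Let $W$ be the Banach space of continuous functions with finite norm.

**Lemma 3.**

(a) $q_t\le D_t\le2q_t$. In particular $D_t\ge D/2$.

(b) For centred $\phi$,
$$\mathbb E\langle\rho_t,\phi\rangle^2=\int\mathcal F_t(\phi(\cdot,k))\,dk,\qquad \mathbb E\,\mathcal Q(\rho_t)=\int\mathcal E_t(\phi(\cdot,k))\,dk .$$
For any $\phi$, $\mathbb E|\langle\rho_t-\lambda,\phi\rangle|^2\le\mathcal F(\phi^*)$.

(c) $\mathcal E_t(f)\le\|f\|_W^2\,\mathcal E_t(1_Q)$, and likewise for $\mathcal F_t$.

(d) $\mathcal F_t(f)=\int_0^te^{-2\mu(t-s)}\mathcal E_s(P_{t-s}f)\,ds$ and $\mathcal F(f)=\int_0^\infty e^{-2\mu s}\mathcal E(P_sf)\,ds$. In particular $\mathcal F(1_Q)\le\mathfrak e/(2\mu)$.

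(e) Let $\mathcal E^0_t$ be the form $\mathcal E_t$ for $\mu=0$. Then
$$\mathcal E=2\mu\int_0^\infty e^{-2\mu s}\mathcal E_s^0\,ds,\qquad \int_0^t\mathcal E_s\,ds=\int_0^te^{-2\mu s}\big(1+2\mu(t-s)\big)\mathcal E^0_s\,ds\le\Big(t+\frac1{2\mu}\Big)\mathcal E .$$

The statements about $\mathcal Q$ and $\mathcal E$ in (b), (c) and (e) also hold for the contribution of any given set of marks to $\mathsf j$.

*Proof.* (a) Write $i\sim l$ if lineages $i$ and $l$ have merged. Then $D_t$ is the mean of $1-1_{0\sim1}-1_{0\sim2}+1_{1\sim2}$. This variable is $0$ if $0\sim1$ or $0\sim2$, and is $1$ or $2$ otherwise. Also, $q_t$ decreases in $t$.

(b) Since $\rho_0=\lambda$, merged lineages share a uniform type, and unmerged lineages have independent uniform types. Expand the products.

(c) By (b), $\mathcal E_t^{1/2}$ is a translation-invariant seminorm. By (a), its kernel is nonnegative. Bound $|f|$ by $\sum_l(\sup_{l+Q}|f|)1_{l+Q}$ and use the triangle inequality. The same argument applies to $\mathcal F_t$.

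(d) Apply the Itô isometry to the mild form of (3.1), use (b), and let $t\to\infty$. Convexity and translation invariance give $\mathcal E(P_sf)\le\mathcal E(f)$.

(e) If $\zeta$ is exponential with rate $2\mu$, then $F_t=\mathbb EF^0_{t\wedge\zeta}$. Hence $\mathcal E_t=\mathbb E\,\mathcal E^0_{t\wedge\zeta}$. Integrate in $t$. ∎

## 4. Proof of Theorem 2

Constants in this section do not depend on $\nu$. Lemma 3(a,b) gives $\mathbb E\langle M(\phi_0)\rangle_1\ge\mathfrak e/2$. It therefore suffices to bound the variance by $C\mathfrak e^3$.

For $v\le t$ put $U_v(\rho)=\int_0^v\mathbb E_\rho\mathcal Q(\rho_s)\,ds$, where $\mathbb E_\rho$ refers to the process started from $\rho$.

**Step 1: a Lipschitz bound.** Put $f_z(x)=\phi^*(x+z_1)\phi^*(x+z_2)$. The integrand in (3.3) is bounded by $4f_z(x)$, and it vanishes if $k_0=k_1$ or $k_0=k_2$.

Evaluate $\mathbb E_\rho\mathcal Q(\rho_s)$ by duality, using lineages started from $z$ and translated by $x$. Whatever $\rho$ is, only the event $E_s=\{0\not\sim1,\ 0\not\sim2\text{ at time }s\}$ contributes. On that event, change the type laws of the surviving lineages from $\rho$ to $\rho'$ one at a time. With $\|\cdot\|$ the total variation norm, this gives
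$$|U_v(\rho)-U_v(\rho')|\le\int\chi(y)\,\|\rho(y)-\rho'(y)\|\,dy,\tag{4.1}$$
where
$$\chi(y)=4\int_0^tds\int\mathsf j(dz)\,\mathbb E_z\Big[1_{E_s}\sum_{X\text{ surviving at time }s}f_z(y-X)\Big].$$

Let $\mathsf B$ be a ball containing the unit neighbourhood of the support of $\phi^*$. Then $\|f_z\|_W\lesssim\int1_{\mathsf B}(x+z_1)1_{\mathsf B}(x+z_2)\,dx$. Indeed, the left side is bounded, and the integral is at least $V_1$ unless $f_z\equiv0$.

There are at most three lineages, and $\mathbb P_z(E_s)=q_s(z)\le D_s(z)$. Lemma 3(c,e) therefore yields
$$\|\chi\|_W\lesssim\int_0^t\mathcal E_s(1_{\mathsf B})\,ds\lesssim\mathfrak e.\tag{4.2}$$

**Step 2: the Doob martingale.** The Doob martingale of $\langle M(\phi)\rangle_t$ is
$$Y_s=\int_0^s\mathcal Q(\rho_v)\,dv+U_{t-s}(\rho_s).$$
We have $\mathcal Q\le4\|\phi^*\|_1^2\int uV_{r_2}\,d\nu$. So $Y$ is bounded, and $U_v$ is Lipschitz in $v$. In the seminorm on the right of (4.1), the path $\rho$ has expected total variation at most $2t\|\chi\|_1(\mu+\int uV_{r_2}\,d\nu)$. Hence $Y$ has finite variation and jumps only at events. It follows that $\operatorname{Var}Y_t=\mathbb E\sum_{s\le t}(Y_s-Y_{s-})^2$.

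An event with parental type $k$ changes $\rho(y)$, for $y\in B(x,r_2)$, by exactly $2u\,\rho(y,\{k\}^c)$ in norm. By (4.1),
$$\operatorname{Var}Y_t\le4\int_0^t\mathbb E\int\Big(u\int_{B(x,r_2)}\chi(y)\,\rho_s(y,\{k\}^c)\,dy\Big)^2d\mathsf n_{\rho_s}\,ds .$$
Expanding the square produces the probability that $k_0\neq k_1$ and $k_0\neq k_2$. Since $\rho_0=\lambda$ has no atoms, this probability is $q_s(z)$. Therefore
$$\operatorname{Var}Y_t\le4\int_0^t\mathcal E_s(\chi)\,ds\lesssim\|\chi\|_W^2\,\mathfrak e\lesssim\mathfrak e^3 .\qquad∎$$

## 5. Convergence criteria

An index $n$ now refers to $\nu_n$. Put $\mathcal M^n=AM^n$, and for a mark of $\nu_n$ put
$$J_\omega=Au(1\wedge r_2)^d .$$
If $\phi$ is bounded with compact support, an event with mark $\omega$ changes $\mathcal M^n(\phi)$ by $O(J_\omega)$. It does so only for centres in a set of volume $O((1\vee r_2)^d)$.

**Lemma 4.** Suppose that
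$$\sup_n\mathbb E\sup_{s\le t}|\mathcal M^n_s(\phi)|\le C_t\|\phi\|_W .\tag{5.1}$$
Suppose also that $(\mathcal M^n(\phi_i))_i\Rightarrow(\mathcal M(\phi_i))_i$ in Skorokhod space, for all finite families in a dense subspace of $W$. Then Theorem 1(b) holds.

*Proof.* By (5.1), the convergence extends to all of $W$, and $\mathcal M$ satisfies the same bound.

Put $\mathcal A_n=\mathcal L_n-\mu$ and $\mathcal A=-\kappa(-\Delta)^{\alpha/2}-\mu$. Since $\psi_n\to\kappa|\xi|^\alpha$, the transition laws and Lévy triplets of the walks converge. For $\phi\in W$, the map $z\mapsto\phi(\cdot+z)$ is bounded and continuous into $W$. So $e^{s\mathcal A_n}\to e^{s\mathcal A}$ strongly on $W$, with norms at most $2^d$. Taylor's formula for this map shows that $\mathcal A_n^l\phi\to\mathcal A^l\phi$ in $W$ for $\phi\in\mathcal S$ and $l=1,2$.

Solving (3.1) gives
$$Z^n_t(\phi)=\mathcal M^n_t(\phi)+\int_0^t\mathcal M^n_s(\mathcal A_n\phi)\,ds+\int_0^t\!\!\int_0^s\mathcal M_v^n\big(e^{(s-v)\mathcal A_n}\mathcal A_n^2\phi\big)\,dv\,ds,$$
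and the same identity holds for $Z$.

Replace $\mathcal A_n\phi$ by $\mathcal A\phi$. Replace $r\mapsto e^{r\mathcal A_n}\mathcal A_n^2\phi$ by a step function close to $e^{r\mathcal A}\mathcal A^2\phi$ in $L^1([0,t];W)$. By (5.1), the expected supremum of the error is arbitrarily small for large $n$. What remains is a continuous functional of finitely many processes $\mathcal M^n(\phi_i)$.

Hence $Z^n(\phi)\Rightarrow Z(\phi)$, jointly for finitely many $\phi\in\mathcal S$. By Mitoma's theorem [M], this implies convergence in $D(\mathbb R_+,\mathcal S')$. ∎

Similarly, Lemma 3(c,d) and dominated convergence show that Theorem 1(c) follows from
$$\mathcal E^n(f)/\theta\to\Gamma(f)\qquad\text{for all }f\in C_c(\mathbb R^d).\tag{5.2}$$

**Proposition 5 (Gaussian criterion).** Let $\theta\to0$ and $A=\theta^{-1/2}$. Suppose that (5.2) holds for every $\mu>0$. Suppose also that there are sets $E_n$ of marks which contribute $o(\theta)$ to $\mathfrak e_n$ and satisfy $\sup_{\omega\notin E_n}J_\omega\to0$. Then Theorem 1(b) holds with Gaussian noise.

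*Proof.* By (5.2), $\mathfrak e_n=O(\theta)$. Doob's inequality and Lemma 3 then give (5.1).

By Lemma 3(e), the positive measures $\theta^{-1}\mathcal E^{n,0}_s(f)\,ds$ have Laplace transforms converging to that of $\Gamma(f)\,ds$. The continuity theorem and the second identity in Lemma 3(e) give
$$\theta^{-1}\int_0^t\mathcal E^n_s(f)\,ds\to t\,\Gamma(f).$$
So $\mathbb E\langle\mathcal M^n(\phi)\rangle_t\to t\int\Gamma(\phi(\cdot,k))\,dk$ for centred $\phi\in C_c$. By Theorem 2, $\operatorname{Var}\langle\mathcal M^n(\phi)\rangle_t=O(\theta)\to0$.

The assumption on $E_n$ and Lemma 3 show that the largest jump on $[0,t]$ tends to $0$ in $L^2$. The martingale central limit theorem [EK, Theorem 7.1.4] and Lemma 4 finish the proof. ∎

When large events dominate, we can replace $\rho$ by $\lambda$ in the jump law. Let $\bar F_n(r)=r^{-2d}\mathcal F^n(1_{rQ})$ be the mean probability of identity in a cube of side $r$. Put
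$$\Omega_n(d\omega)=(1\vee r_2)^d\,(J_\omega\wedge J_\omega^2)\,\nu_n(d\omega),\qquad \Psi_n(\rho,\phi)=\int H(A\Delta_\rho\phi)\,d\mathsf n^n_\rho .$$

**Proposition 6 (linearisation).** Suppose that the measures $\Omega_n$ have bounded mass and that
$$\bar F_n(1)\to0,\qquad\int\bar F_n(1\wedge r_2)\,d\Omega_n\to0.\tag{5.3}$$
Then, for centred $\phi\in C_c$,
$$\sup_{t\ge0}\mathbb E|\Psi_n(\rho^n_t,\phi)-\Psi_n(\lambda,\phi)|\to0.\tag{5.4}$$
If also $\Psi_n(\lambda,\phi)\to\Psi(\phi)$ for all such $\phi$, then Theorem 1(b) holds.

Statement (5.4) remains true if $H(y)$ is replaced by $y^2$, and $J_\omega\wedge J_\omega^2$ by $J_\omega^2$.

*Proof.* First delete the second term of (3.2). The set $B(x,r_2)\cap\operatorname{supp}\phi^*$ is covered by boundedly many cubes of side $1\wedge r_2$. By Lemma 3(b), $A$ times the deleted term has $L^2$ norm $O(J_\omega\bar F_n(1\wedge r_2)^{1/2})$. Since $|H'(y)|\le2\wedge|y|$, the total mean error is
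$$O\Big(\int\bar F_n(1\wedge r_2)^{1/2}\,d\Omega_n\Big)=o(1).$$

After this deletion, the difference from $\Psi_n(\lambda,\phi)$ is $\int\langle\rho^n_t-\lambda,\chi_\omega\rangle\,\nu_n(d\omega)$, where
$$\chi_\omega(y,k)=\int j_{r_1}(y-x)\,H\Big(Au\int_{B(x,r_2)}\phi(\cdot,k)\Big)\,dx .$$
We have $\|\chi_\omega\|_W\lesssim(1\vee r_2)^d(J_\omega\wedge J_\omega^2)$. By Lemma 3(b,c), this second error has mean $O(\bar F_n(1)^{1/2})$. This proves (5.4). The proof for $y^2$ is the same.

To prove (5.1), it suffices to treat $|\phi|\le1$ supported in a unit cube and then sum over cubes. Use Doob's inequality for marks with $J_\omega\le1$, and the expected total variation for the others. Both bounds are controlled by the mass of $\Omega_n$.

Finally, let $X_t=\exp(i\mathcal M^n_t(\phi)-t\Psi(\phi))$. Then
$$X_t-\int_0^tX_s\big(\Psi_n(\rho^n_s,\phi)-\Psi(\phi)\big)\,ds$$
is a martingale. Writing $(\mathscr G_t)$ for the filtration, (5.4) gives
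$$\mathbb E\big[e^{i(\mathcal M^n_{\tau+t}(\phi)-\mathcal M^n_\tau(\phi))}\,\big|\,\mathscr G_\tau\big]-e^{t\Psi(\phi)}\to0\quad\text{in }L^1,$$
uniformly over $t$ and stopping times $\tau$ bounded by a fixed constant. Applied to linear combinations of test functions, this gives both finite-dimensional convergence and Aldous's tightness condition. Lemma 4 applies. ∎

## 6. Finite variance: cases 1 and 2

### 6.1 The equilibrium equation

In Sections 6 and 7 we use microscopic units: lengths are divided by $\delta$ and times are multiplied by $T$. Put $\varepsilon=1/N$ and $m=2\mu/T$. In these units the lineage exponent is $\psi$, the mutation rate is $m/2$, and $\bar\nu_n$ becomes $\varepsilon\bar\nu$.

Let $S_\omega$ be the density of $z_1-z_2$ under $D(z)\,\mathsf j_\omega(dz)$. By Lemma 3, it is nonnegative and positive definite. It is supported in $B(0,2r_2)$ and has mass $\Sigma_\omega\le2$. With $S=\varepsilon\int S_\omega\,d\bar\nu$,
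$$\mathcal E^n(f)=T\delta^d\int S(z)\int f(x)f(x+\delta z)\,dx\,dz.\tag{6.1}$$
By Lemma 3(d), $F$ is almost everywhere the Fourier transform of the positive measure
$$\sigma(d\xi)=\frac{\hat S(\xi)}{m+2\psi(\xi)}\,\frac{d\xi}{(2\pi)^d},\qquad \hat S=\varepsilon\int\hat S_\omega\,d\bar\nu .\tag{6.2}$$
Since $F\le1$, we have $\sigma(\mathbb R^d)\le1$. The definition of $D$ gives
$$\Sigma_\omega=1-\int G_\omega\,d\sigma,\qquad G_\omega=2\hat j_{r_1}\hat j_{r_2}-\hat j_{r_2}^{\,2}.\tag{6.3}$$
The radii are at least $1$, so Plancherel's identity gives $\|G_\omega\|_1\lesssim1$. Also $|1-G_\omega(\xi)|\lesssim1\wedge((r_1\vee r_2)|\xi|)^2$. Note that $\psi$ is bounded below outside every neighbourhood of $0$.

### 6.2 Solving the equation

Let $\gamma<\infty$. Put
$$s=\int S,\qquad \bar G=\gamma^{-1}\int G_\omega\,d\bar\nu,\qquad g_m=(2\pi)^{-d}\int_{|\xi|<1}\frac{d\xi}{m+2\psi(\xi)} .$$
Since $0\le\hat S\le s\le2\varepsilon\gamma$, equations (6.2) and (6.3) give
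$$s=\varepsilon\gamma\Big(1-\int\bar G\,d\sigma\Big),\qquad\Big|\int\bar G\,d\sigma\Big|\lesssim s\,(1+g_m).\tag{6.4}$$
We claim that, if $\theta\to0$, then
$$T\delta^ds\sim\theta\quad\text{and}\quad\varepsilon\Sigma_\omega/s\le\mathfrak d(\omega)\ \text{ for a fixed }\mathfrak d\in L^1(\bar\nu).\tag{6.5}$$

*Case 1.* Here $T\delta^d\asymp\int_{\delta<|\xi|<2\delta}d\xi/\psi\to0$, so $\theta\to0$ always. As $g_m$ is bounded, (6.4) gives $s\asymp\varepsilon$ and $s/\varepsilon=\gamma+O(\varepsilon)$, uniformly in $m$.

For fixed $N$ we have $F\uparrow F^{(N)}$ as $m\downarrow0$, so $s/\varepsilon\to\gamma_N$. Hence $\gamma_N>0$ and $\gamma_N=\gamma+O(1/N)$. Every subsequence of $(N_n)$ has a further subsequence that is constant or tends to infinity. So (6.5) follows, with $\mathfrak d$ constant.

*Case 2 with $d=1<\alpha$.* Karamata's theorem [BGT, §1.5] gives $g\asymp g_m\asymp T\delta$. So $\theta\to0$ exactly when $\varepsilon T\delta\to0$. In that case (6.4) gives $s\sim\varepsilon\gamma$, and (6.5) follows.

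*Case 2 with $d=\alpha$.* Karamata's theorem gives $T\delta^d=o(g)$ and $g_m=g+O(T\delta^d)$. In particular $\theta\to0$ always. The function $|\xi|^\iota/\psi(\xi)$ is integrable near $0$. By (6.3) and the bounds on $G_\omega$,
$$\Big|\Sigma_\omega-\frac{s}{\varepsilon\gamma}\Big|\lesssim s\int\frac{|G_\omega-\bar G|}{\psi}\,d\xi\lesssim s\,(r_1\vee r_2)^\iota .$$
This is the domination in (6.5). It makes the probability densities $S/s$ tight, so $\hat S(\xi)/s\to1$ as $\xi\to0$, uniformly in $n$. As $g_m\to\infty$, it follows that $\int\bar G\,d\sigma=sg(1+o(1))$. Now (6.4) gives $s\sim(N/\gamma+g)^{-1}$, which proves (6.5).

### 6.3 Conclusion

By (6.5) the densities $S/s$ are tight in all three situations. So (6.1) gives (5.2) for every $\mu$.

Since $g_m\lesssim T$, (6.4) gives $s\gtrsim\varepsilon/T$. The jump size attached to an unscaled mark $\omega$ therefore satisfies
$$J_\omega\le\theta^{-1/2}\varepsilon\,\delta^d\,ur_2^d\lesssim\delta^{d/2}\,ur_2^d .$$
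Take $E_n=\{ur_2^d>\delta^{-d/4}\}$. By (6.5) and dominated convergence, these marks contribute $o(\theta)$ to $\mathfrak e_n$. Proposition 5 proves (b), and (5.2) proves (c). ∎

## 7. The doubly critical case 3

Here $c=0$ and $a=\alpha_0=d\in\{1,2\}$. Under $\bar\nu$, the variable $\log r_2$ has intensity $\gamma_*$ on $[0,\infty)$. In the one-tail model $r_1\le r_2$. In the two-tail model $r_1$ is independent of $r_2$ and has a finite moment of order $1/2$, because $a_1\ge1$.

All logarithmic scales $t\in[0,L]$ contribute, and we derive a Riccati equation in $t$. Put
$$\ell(t)=\frac{dV_1}{(2\pi)^d}\,\frac{e^{-dt}}{2\psi(e^{-t})}\asymp(1+t)^{1-d}.$$
Then $\ell(t)\sim\ell_0t^{1-d}$ as $t\to\infty$, where $\ell_0=1/(2\pi d\kappa)$. The equation
$$Y'=\varepsilon\gamma_*-\ell_0\,t^{1-d}\,Y^2,\qquad Y(0)=0,\tag{7.1}$$
is solved by $Y=t^{d-1}h_0'/(\ell_0h_0)$, where
$$h_0(t)=\cosh\big(t\sqrt{\varepsilon\gamma_*\ell_0}\big)\quad(d=1),\qquad h_0(t)=I_0\big(2\sqrt{\varepsilon\gamma_*\ell_0t}\big)\quad(d=2).$$
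These formulas give
$$0\le Y'\le\varepsilon\gamma_*,\qquad\theta=T\delta^d\,Y(L),\qquad Y(L)/\varepsilon\asymp L\wedge(\varepsilon\ell(L))^{-1/2}.\tag{7.2}$$
Since $T\delta^d\asymp\ell(L)$, we have $\theta\to0$ exactly when $\varepsilon\ell(L)\to0$. This always holds if $d=2$, and it means $N\to\infty$ if $d=1$. Assume it from now on.

Write $x=e^t|\xi|$ and define
$$h(t)=1-\int e^{-x^2/2}\,d\sigma,\qquad h^*(t)=\sup_{v\ge0}e^{-v/2}h(t+v),\qquad s(t)=\varepsilon\int_{r_2\le e^t}\Sigma_\omega\,d\bar\nu .$$
Thus $h(t)$ is the mean probability of non-identity at scale $e^t$. The functions $h$ and $h^*$ are positive and nondecreasing, and $h^*(t+v)\le e^{v/2}h^*(t)$. Also $s(t)=0$ for $t\le0$. We shall prove that $s(L)\sim Y(L)$.

**Step 1: differential inequalities.** Lemma 3(a) gives $D(z)\le2(1-F(z_0-z_1))$. The $\mathsf j_\omega$-average of $1-F(z_0-z_1)$ is
$$1-\sigma(\mathbb R^d)+\int(1-\hat j_{r_1}\hat j_{r_2})\,d\sigma\lesssim h\big(\log(r_1\vee r_2)\big).$$
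Hence
$$\Sigma_\omega+V_{r_2}\|S_\omega\|_\infty\lesssim h\big(\log(r_1\vee r_2)\big)\le\big(1\vee \tfrac{r_1}{r_2}\big)^{1/2}\,h^*(\log r_2).\tag{7.3}$$
In particular $0\le s'\lesssim\varepsilon h^*$.

Next we show that, for $0\le t\le L$ and $K\ge1$,
$$h'(t)=\ell(t)\Big\{s(t-K)\big(\mathcal I(t)+O(e^{-K})\big)+\mathcal R\Big\},\qquad0\le\mathcal R\lesssim K\varepsilon h^*(t),\tag{7.4}$$
where
$$\mathcal I(t)=\frac1{\ell(t)}\int\frac{x^2e^{-x^2/2}}{m+2\psi(\xi)}\,\frac{d\xi}{(2\pi)^d}.$$
The asymptotics of $\psi$ give
$$\frac{x^2e^{-x^2/2}}{\psi(\xi)}\lesssim\frac{e^{-x^2/4}}{\psi(e^{-t})}.\tag{7.5}$$
As $m\asymp\psi(e^{-L})$, we have $\mathcal I\asymp1$ on $[0,L]$. By dominated convergence, $\mathcal I(t)\to\int_0^\infty xe^{-x^2/2}dx=1$ when both $t$ and $L-t$ tend to infinity.

To prove (7.4), insert (6.2) into $h'(t)=\int x^2e^{-x^2/2}\,d\sigma$. Marks with $r_2\le e^{t-K}$ contribute $s(t-K)(1+O(e^{-K}x))$ to $\hat S$, and this gives the first term.

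For the remaining marks, use $\hat S_\omega\ge0$, (7.5), Parseval's identity and (7.3). Their contribution to $h'(t)$ is nonnegative and at most a constant times
$$\varepsilon\ell(t)\int_{r_2>e^{t-K}}\int S_\omega(z)\,e^{-e^{-2t}|z|^2}\,dz\,d\bar\nu\lesssim\varepsilon\ell(t)\int_{(t-K)^+}^\infty h^*(v)\big(1\wedge e^{-d(v-t)}\big)\,dv\lesssim K\varepsilon\ell(t)h^*(t).$$
This proves (7.4).

**Step 2: slow variation.** For a large fixed $K_0$, (7.4) gives $h'(v)\gtrsim\ell(v)s(v-K_0)$. Integrating over $[t-K,t]$ yields
$$h(t)\gtrsim K\ell(t)\,s(t-K-K_0),$$
which is trivial if $t<K$. Also $s(t)-s(t-K-K_0)\lesssim K\varepsilon h^*(t)$. Choose $K\asymp(\varepsilon\ell(t))^{-1/2}$, and then apply (7.4) with $K=1$. We obtain
$$\ell s+h'\lesssim\sqrt{\varepsilon\ell}\;h^*\qquad\text{on }[0,L].\tag{7.6}$$
Bounding the denominator in (6.2) below by $m$, and using Parseval's identity and (7.3), gives
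$$1-h(L)\lesssim\ell(L)\big(s(L)+\varepsilon\big)\to0 .\tag{7.7}$$

Let $t_n\to\infty$ be any sequence with $t_n\le L/2$. Then $\varepsilon\ell\to0$ uniformly on $[t_n,L]$. For $t\in[t_n,L]$ and $v\ge0$,
$$h(t+v)\le h(t)+o(1)\,e^{v/2}h^*(t).$$
This follows by integrating (7.6) up to $(t+v)\wedge L$, and using (7.7) beyond $L$. Multiply by $e^{-v/2}$ and take the supremum over $v$. Uniformly on $[t_n,L]$, we get
$$h^*\sim h,\qquad h'=o(h).\tag{7.8}$$

**Step 3: the Riccati equation.** If $r_1\le r_2=e^t$, then $|G_\omega-e^{-x^2/2}|\lesssim x^2\wedge x^{-1}$. Splitting (6.3) at $x=K$ gives
$$|\Sigma_\omega-h(t)|\le C_Kh'(t)+Ch(t)/K .$$
By (7.3) and the moment of $r_1$, marks with $r_1>r_2$ contribute $o(\varepsilon h^*(t))$ to $s'(t)$. So (7.8) gives $s'\sim\varepsilon\gamma_*h$, uniformly on $[t_n,L]$.

This and (7.8) hold for every choice of $t_n\to\infty$. Hence $s(t)-s(t-K)\sim K\varepsilon\gamma_*h(t)$ on $[t_n,L]$, for each fixed $K$. As $K$ is arbitrary, $\varepsilon h=o(s)$ and $s(t-K)\sim s(t)$ there. Then (7.4) gives $h'\sim\ell s$ on $[t_n,L-t_n]$. On that interval the ratio $y=s/h$ therefore satisfies, uniformly,
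$$y'=(1+o(1))\,\varepsilon\gamma_*-(1+o(1))\,\ell_0\,t^{1-d}\,y^2 .$$

Fix $\eta'\in(0,1)$. By (7.1), for large $n$ the function $(1+\eta')Y$ is a supersolution of this equation and $(1-\eta')Y$ is a subsolution. The right side decreases in $y\ge0$. So $(y-(1+\eta')Y)^+$ and $((1-\eta')Y-y)^+$ are nonincreasing on the interval.

At the left end, $y(t_n)+Y(t_n)\lesssim\varepsilon t_n$. On $[L-t_n,L]$, the bound $s'\lesssim\varepsilon h^*$ together with (7.2), (7.6) and (7.8) gives $|y'|+|Y'|\lesssim\varepsilon$. Thus
$$y(L)=(1+o(1))\,Y(L)+O(\varepsilon t_n).$$
By (7.2), $Y(L)/\varepsilon\to\infty$, so we may choose $t_n=o(Y(L)/\varepsilon)$. With (7.7), this proves $s(L)\sim Y(L)$.

**Step 4: conclusion.** Let $K_n=(Y(L)/\varepsilon)^{1/2}$ and $E_n=\{r_2>e^{L-K_n}\}$. Since $D\le2$, these marks contribute $O(T\delta^d\varepsilon K_n)=o(\theta)$ to $\mathfrak e_n$.

The other marks contribute mass $s(L-K_n)\sim Y(L)$ to $S$, and they have $\delta r_2\le e^{-K_n}\to0$. So (6.1) gives (5.2) for every $\mu$. These marks also satisfy
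$$J_\omega^2\le\theta^{-1}\varepsilon^2e^{-2K_n}\lesssim L^{d-1}e^{-2K_n}\to0,$$
because $K_n\gtrsim L^{1/4}$ when $d=2$. Proposition 5 proves (b), and (5.2) proves (c). ∎

## 8. Large events: cases 4–7

We verify the hypotheses of Proposition 6, using two bounds on $\bar F_n$.

First, packing disjoint cubes of side $r$ into $Q$ gives
$$\bar F_n(r)\le(2/r)^d\,\bar F_n(1),\qquad r\le1.\tag{8.1}$$

Second, if $\alpha<\beta\le d$, then
$$\sup_n\bar F_n(\delta R)\to0\qquad\text{as }R\to\infty.\tag{8.2}$$
To see this, use Lemma 3(d) and $D\le2$ in microscopic units:
$$\bar F_n(\delta R)\lesssim\int\bar\nu(d\omega)\int\frac{\hat j_{r_2}(\xi)^2}{\psi(\xi)}\,\big|\widehat{1_Q}(R\xi)\big|^2\,d\xi .$$
Since $\psi\gtrsim1\wedge|\xi|^\alpha$, we have $\int\hat j_r^{\,2}/\psi\lesssim r^{\alpha-d}$. This is $\bar\nu$-integrable because $\beta>\alpha$. Dominated convergence gives (8.2).

### Case 4

Here $\theta\lesssim\delta^{d-\alpha}L\to0$. Let $r$ denote the unscaled replacement radius, and put $R_*=(TN\delta^{-d})^{1/(2a)}$. Then $e^{L'}=R_*\wedge\delta^{-1}\to\infty$. Under $\nu_n$, the pair $(w,r)$ has intensity $\pi(dw)\,(R_*/r)^{2a}\,dr/r$, and
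$$(1\vee\delta r)^dJ_\omega=w\,(\gamma_*L')^{-1/2}\,(r/R_*)^a .$$
The $r$-marginal of $\Omega_n$ is therefore at most a constant times
$$\min\Big\{\frac{(1\vee\delta r)^{-d}}{L'},\ \frac{(R_*/r)^a}{\sqrt{L'}}\Big\}\,\frac{dr}{r}.$$
So $\Omega_n$ has bounded mass, and for each fixed $K$ its mass outside $K\le r\le e^{L'}/K$ tends to zero. With (8.2), this gives (5.3).

Inside that range, $J_\omega\to0$ uniformly and $\delta r\le1/K$. Expand $H$ to second order, let $n\to\infty$, and then let $K\to\infty$. This gives
$$\Psi_n(\lambda,\phi)\to-\frac{\pi_2V_1^2}{2\gamma_*}\iint\phi^2\,dx\,dk=\Psi(\phi),$$
which proves (b).

For (c), repeat the computation with $L$ in place of $L'$, using the quadratic version of (5.4). This needs only the first entry of the minimum, and does not need small jumps. By Lemma 3(b) and the uniformity in $t$, it gives (5.2).

### Cases 5–7

Put $\bar a=d+a-c$, and now let $r$ denote the scaled replacement radius. Under $\nu_n$, the pair $(w,r)$ has intensity $\Lambda\,\pi(dw)\,r^{-1-\bar a}\,dr$ on $r\ge\delta$, and the impact is $N^{-1}\delta^cwr^{-c}$. Thus the $r$-marginal of $\theta^{-1}u^2(1\vee r)^d(1\wedge r)^{2d}\,\nu_n$ is dominated by the fixed finite measure
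$$\pi_2\,(1\wedge r)^d\,r^{-1-\beta}\,dr.\tag{8.3}$$
Since $D\le2$, it follows that $\bar F_n(1)\lesssim\mathfrak e_n\lesssim\theta$.

The quantity $\theta=T\delta^\beta/N$ tends to zero automatically unless $\beta=\alpha<2$, in which case $\theta=1/N$. Assume $\theta\to0$. By (8.1), $\bar F_n(r)\to0$ for each $r\le1$. The quadratic version of (5.4), with $A=\theta^{-1/2}$ and domination by (8.3), gives (5.2). This proves (c) in all three cases.

*Cases 5 and 6.* The $r$-marginal of $\Omega_n$ is dominated by a multiple of (8.3), so (5.3) holds. Put $X=wr^{-c}\int_{B(x,r)}\phi(\cdot,k)$. Then $\Psi_n(\lambda,\phi)$ is an integral against $1_{r\ge\delta}\,\pi(dw)\,r^{-1-\bar a}\,dr\,dx\,dk$. Its integrand is $\Lambda H(\Lambda^{-1/2}X)$ in case 5 and $\Lambda H(X)$ in case 6. Both are $O(X^2)$, so dominated convergence gives $\Psi_n(\lambda,\phi)\to\Psi(\phi)$.

*Case 7.* Put $\varrho=\Lambda^{1/\bar a}\to0$, and substitute $r=\varrho v$. The intensity becomes $\pi(dw)\,v^{-1-\bar a}\,dv$ on $v\ge\delta/\varrho$. The cutoff tends to zero, because $(\varrho/\delta)^{\bar a}=TN\delta^{-d}\to\infty$.

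With $y=wv^{d-c}$ we have $(1\vee r)^dJ_\omega=y$. So the $(w,v)$-marginal of $\Omega_n$ is dominated by
$$(y\wedge y^2)\,\pi(dw)\,v^{-1-\bar a}\,dv .$$
The image of $\pi(dw)\,v^{-1-\bar a}\,dv$ under $y$ is $\frac{\pi_p}{d-c}\,y^{-1-p}\,dy$. As $1<p<2$, the dominating measure is finite.

For (5.3) it remains to show that $\bar F_n(\varrho v)\to0$ for each fixed $v$. If $c>0$, then $\beta>\alpha$ and (8.2) applies. If $c=0$, then $\theta\le\Lambda$, and (8.1) gives
$$\bar F_n(\varrho v)\lesssim v^{-d}\Lambda^{1-d/(d+a)}\to0 .$$

Finally, for fixed $(w,v)$,
$$Au\int_{B(x,\varrho v)}\phi(\cdot,k)\to V_1\,y\,\phi(x,k).$$
Dominated convergence gives $\Psi_n(\lambda,\phi)\to\Psi(\phi)$. Proposition 6 now proves (b) in cases 5–7. ∎

## 9. Proof of Theorem 1(a)

Sections 6–8 showed that $\theta\to0$ is automatic apart from the exceptions (i) and (ii). If $\theta\to0$, then $A\to\infty$ in every case, and (b) gives the law of large numbers. If $\Lambda$ oscillates, apply this along subsequences.

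Conversely, assume the law of large numbers. Since $\psi_n$ converges, tightness gives a smooth, compactly supported $f\ge0$ with $P^n_tf\ge1_Q$ for all $t\le1$ and all $n$. By Lemma 3(a,b,d) and bounded convergence,
$$\tfrac12e^{-2\mu}\,\mathfrak e_n\le\mathcal F^n_1(f)\to0 .$$
Hence $\mathfrak e_n\to0$ and $\mathcal F^n(1_Q)\to0$. It remains to deduce $\theta\to0$ in the two exceptional cases.

*Exception (i).* Let $S_n$ be the kernel of $\mathcal E^n$ in macroscopic units. Since $S_n\ge0$, testing it against $e^{ilx}1_Q(x)$ gives $\int_l^{l+1}\hat S_n\lesssim\mathfrak e_n$ for all $l\in\mathbb Z$.

Fix $\alpha'\in(1,\alpha)$. Potter's bounds [BGT, Theorem 1.5.6] give $\mu+\psi_n(\xi)\gtrsim1+(|\xi|\wedge\delta^{-1})^{\alpha'}$. Summing over $l$,
$$\int\frac{e^{-\delta^2\xi^2/2}\,\hat S_n(\xi)}{\mu+\psi_n(\xi)}\,d\xi\lesssim\mathfrak e_n\to0 .$$
The left side is a constant times a Gaussian average of $F$ at the microscopic scale. So $F\to0$ in $L^1_{\rm loc}$ in microscopic units, and $\Sigma_\omega\to1$ for every $\omega$. By (6.1) and Fatou's lemma, $\mathfrak e_n\gtrsim T\delta/N$. Hence $T\delta/N\to0$.

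*Exception (ii).* The marks of $\nu_n$ with $r_2\in[1,2]$ have $\bar\nu_n$-mass of order $1/N$. For these marks the $\mathsf j_\omega$-average of $D$ is at least
$$1-2\sup_x\int F^n(y)\,j_{r_2}(y-x)\,dy\ \ge\ 1-C\,\mathcal F^n(1_Q)\to1 .$$
Here we used $j_{r_2}\lesssim1_{\mathsf B}*1_{\mathsf B}$ with $\mathsf B=B(0,5)$, the Cauchy–Schwarz inequality for $\mathcal F^n$, and Lemma 3(c). Thus $\mathfrak e_n\gtrsim\mathcal E^n(1_{\mathsf B})\gtrsim1/N$, which forces $N\to\infty$.

This completes the proof of Theorem 1. ∎
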